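\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[text={5.6in,8.3in},centering]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}

\title{On the geodesic lines of the $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\selectlanguage{french}
\begin{abstract}
La métrique de Jacobi--Maupertuis du problème newtonien des $N$ corps n'admet aucune droite géodésique en énergie positive. Le cas de l'énergie nulle est dû à da Luz et Maderna. La preuve repose sur une version quantitative optimale du théorème de Marchal.
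\end{abstract}
\selectlanguage{english}
\begin{abstract}
We prove that the Jacobi--Maupertuis metric of the Newtonian $N$-body problem has no geodesic line at any positive energy. The case of zero energy is due to da Luz and Maderna. The proof rests on a sharp quantitative form of Marchal's theorem.
\end{abstract}

\section{Introduction}

Let $E$ be a Euclidean space of dimension at least $2$, and consider $N\ge2$ bodies in $E$ with masses $m_1,\dots,m_N>0$. For $x=(x_1,\dots,x_N)\in E^N$ we write $x_{ij}=x_i-x_j$, $r_{ij}=|x_{ij}|$, and
\[
\|x\|^2=\sum_i m_i|x_i|^2,\qquad U(x)=\sum_{i<j}\frac{m_im_j}{r_{ij}}\in(0,\infty].
\]
The action of an absolutely continuous curve $x:[a,b]\to E^N$ is
\[
A(x)=\int_a^b\Big(\frac12\|\dot x\|^2+U(x)\Big)\,dt .
\]
Away from collisions, its critical points are the solutions of Newton's equations, and the energy $h=\frac12\|\dot x\|^2-U(x)$ is constant along them.

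A locally absolutely continuous curve $x$, defined on an interval $I$, can be minimizing in the following senses.
\begin{itemize}
\item It is a \emph{minimizer} if for each $[a,b]\subset I$, its restriction minimizes $A$ among the curves $[a,b]\to E^N$ with the same endpoints.
\item It is a \emph{free time minimizer} of energy $h\ge0$ if each such restriction minimizes $A+hT$ among the curves with the same endpoints and arbitrary duration $T$. Up to parametrization, these are the minimizing geodesics of the Jacobi--Maupertuis metric $2(h+U)\|dx\|^2$.
\item It is a \emph{geodesic ray}, or a \emph{geodesic line}, if it is a free time minimizer and $I=[0,\infty)$, or $I=\R$, respectively.
\end{itemize}
Every free time minimizer is a minimizer. The basic fact about minimizers is Marchal's theorem (\cite{Mar2002}; see \cite{Che2002}, \cite{FT2004} for complete proofs): they have no collisions in the interior of $I$.

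Geodesic rays are abundant. Maderna and Venturelli \cite{MV2020} proved that for each $h>0$ there is a ray starting at any given configuration, with any given collision-free limit shape. For minimizing motions with other asymptotics see \cite{MV2009}, \cite{PT2024}. Burgos and Maderna \cite{BM2022} showed that all mutual distances diverge along every ray. Geodesic lines form the analogue of the Mañé set of weak KAM theory, and for them the following is known.

\begin{thm}[da Luz and Maderna, \cite{dLM2014}]\label{thm:zero}
There is no geodesic line of energy $0$.
\end{thm}

The energy level $0$ is preserved by the scaling symmetry of the problem, and this allows one to deduce Theorem~\ref{thm:zero} from Marchal's theorem. When $h>0$, a line seen from far away is a uniform motion, and Marchal's theorem gives no contradiction. The existence of lines of positive energy is not decided in \cite{MV2020}, \cite{BM2022}, and to our knowledge it has remained open. We settle this problem for all $N$ and all masses.

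\begin{thm}\label{thm:main}
No minimizer is defined on the whole of $\R$. In particular, there is no geodesic line of energy $h$ for any $h\ge0$.

More precisely, if $x:[-\tau,\tau]\to E^N$ is a minimizer of energy $h$ and $r=\min_{i<j}r_{ij}(0)$, then
\[
\tau\le C\big(r^{3/2}+h_+^{1/2}\,r^2\big),
\]
where $h_+=\max\{h,0\}$ and $C$ depends only on the masses.
\end{thm}

We obtain this from an interior estimate which depends neither on the energy nor on the endpoints.

\begin{thm}\label{thm:estimate}
There is a constant $C$, depending only on the masses, such that every minimizer $x:[-\tau,\tau]\to E^N$ satisfies, for all $i\ne j$,
\begin{equation}\label{eq:integral}
\int_{-\tau/2}^{\tau/2}\frac{dt}{r_{ij}(t)^3}\le\frac C\tau
\end{equation}
and
\begin{equation}\label{eq:pointwise}
r_{ij}(0)^2\,\big(|\dot x_{ij}(0)|+\tau^{-1/3}\big)\ge\frac\tau C .
\end{equation}
\end{thm}

Both inequalities are scale invariant. The second is attained up to a constant factor at arbitrarily large relative velocities, see Remark~\ref{rem:sharp}. Theorem~\ref{thm:estimate} contains Marchal's theorem, which is not used in the proof. We also recover the asymptotics of rays found in \cite{dLM2014} and \cite{BM2022}, now with constants that do not depend on the ray.

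\begin{cor}\label{cor:rays}
Let $x:[0,\infty)\to E^N$ be a minimizer. Then there is $a\in E^N$ such that for all $t>0$ and $i\neq j$,
\[
\|\dot x(t)-a\|\le Ct^{-1/3},\qquad
r_{ij}(t)^2\,\big(|a_i-a_j|+t^{-1/3}\big)\ge \frac tC ,
\]
where $C$ depends only on the masses.
\end{cor}

The method is Marchal's: we displace one body and average the action over the displacement. The delicate case is that of the plane, where $1/r$ is subharmonic away from the origin, so that averaging over a disc increases the interaction with all distant bodies. We therefore average first against the Poisson kernel, which decreases every interaction. This kernel has infinite variance, but its tail is harmless because the potential part of the action is bounded a priori. These tools are set up in Section~\ref{sec:average}. In Section~\ref{sec:encounter} we use them to show that each mutual distance is comparable to that of a uniform motion. In Section~\ref{sec:lines} we treat the close encounters one at a time, from the widest to the narrowest, and prove the results stated above.

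\section{Averages of the Newtonian potential}
\label{sec:average}

The letters $c$, $C$ denote positive constants which depend only on $m_1,\dots,m_N$ and may change from line to line. If $x$ is a minimizer, then so is
\begin{equation}\label{eq:scaling}
t\mapsto\tau^{-2/3}\,x(t_0+\tau t),\qquad \tau>0,
\end{equation}
since this transformation multiplies all actions by $\tau^{-1/3}$. We can therefore work on the interval $[-1,1]$.

\subsection{Two kernels}

Fix a two-dimensional subspace $\Pi\subset E$, and let $D_\rho\subset\Pi$ be the disc of radius $\rho$ centered at $0$. For $\rho>0$, $y\in E$ and $z\in\Pi$, define
\[
V_\rho(y)=\frac1{\pi\rho^2}\int_{D_\rho}\frac{dz}{|y+z|},\qquad
P_\rho(z)=\frac{\rho}{2\pi(|z|^2+\rho^2)^{3/2}},
\]
and set $V_0(y)=1/|y|$. The function $P_\rho$ is the Poisson kernel of the half-space $\Pi\times(0,\infty)$. It is a probability density on $\Pi$.

\begin{lem}\label{lem:kernels}
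For all $\rho>0$ and $y\in E$, the following hold.
\begin{enumerate}
\item $V_\rho(y)\le2/\rho$.
\item $V_\rho(y)\le|y|^{-1}+16\rho^2|y|^{-3}$ if $y\ne0$.
\item $\int_\Pi|y+z|^{-1}P_\rho(z)\,dz\le(|y|^2+\rho^2)^{-1/2}$.
\item $\int_\Pi\min\{|z|^2,1\}\,P_\rho(z)\,dz\le2\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $y=y'+y''$ with $y'\in\Pi$ and $y''\perp\Pi$.

For (1), note that $|y+z|\ge|y'+z|$. Among the discs of radius $\rho$ in $\Pi$, the integral of $1/|z|$ is largest on $D_\rho$, where it equals $2\pi\rho$.

If $|y|<2\rho$, then (2) follows from (1). If $|y|\ge2\rho$, the Hessian of $1/|\cdot|$ has norm at most $16|y|^{-3}$ on $y+D_\rho$. We apply Taylor's formula, in which the linear term has zero average.

For (3), let $\sigma>0$. The function $(y',\rho)\mapsto(|y'|^2+(\sigma+\rho)^2)^{-1/2}$ is harmonic on $\Pi\times(0,\infty)$, bounded, and continuous up to the boundary. Hence it is the Poisson integral of its boundary values:
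\[
\int_\Pi\frac{P_\rho(z)\,dz}{(|y'+z|^2+\sigma^2)^{1/2}}=\frac1{(|y'|^2+(\sigma+\rho)^2)^{1/2}} .
\]
By monotone convergence this also holds for $\sigma=0$. Taking $\sigma=|y''|$ gives (3).

Finally, $P_\rho(z)\le\rho/(2\pi|z|^3)$, so the integral in (4) is at most
\[
\rho\int_0^\infty\min\{s^2,1\}\,s^{-2}\,ds=2\rho.\qedhere
\]
\end{proof}

\subsection{Two comparisons}

From here to the end of the proof of Proposition~\ref{prop:sharp}, $x:[-1,1]\to E^N$ is a minimizer, and
\[
v=\frac12\big(x(1)-x(-1)\big)
\]
is its mean velocity. The next lemma is a Galilean invariant version of the upper bound for the action in \cite{Mad2012}.

\begin{lem}\label{lem:action}
We have
\[
\int_{-1}^1\Big(\frac12\|\dot x-v\|^2+U(x)\Big)\,dt\le C .
\]
\end{lem}

\begin{proof}
Every curve $y:[-1,1]\to E^N$ with the same endpoints as $x$ satisfies
\[
A(y)=\|v\|^2+\int_{-1}^1\Big(\frac12\|\dot y-v\|^2+U(y)\Big)\,dt .
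\]
So it is enough to find one such curve for which the last integral is bounded. Let $\psi(t)=(1-|t|)^{2/3}$, and for $z\in(D_1)^N$ consider
\[
y(t)=x(-1)+(t+1)v+\psi(t)z .
\]
Since $\int\dot\psi^2\,dt=8/3$, the kinetic term is at most $\frac43\sum_i m_i$. By Lemma~\ref{lem:kernels}(1), the average of $1/|y_{ij}(t)|$ over $z_i\in D_1$ is at most $2/\psi(t)$, whatever the value of $z_j$. Since $\int\psi^{-1}dt=6$, the average of $\int U(y)\,dt$ over $z$ is at most $12\sum_{i<j}m_im_j$. We choose $z$ for which this integral does not exceed its average.
\end{proof}

\begin{lem}\label{lem:comparison}
Let $\varphi:[-1,1]\to[0,1]$ be Lipschitz with $\varphi(\pm1)=0$, and put $\kappa=\frac12\int\dot\varphi^2\,dt$. Let $\nu$ be a probability measure on $\Pi$ invariant under $z\mapsto-z$. Then for each $i$,
\[
\sum_{k\ne i}m_k\int_{-1}^1\Big(\frac1{r_{ik}}-\int_\Pi\frac{d\nu(z)}{|x_{ik}+\varphi z|}\Big)\,dt
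\le\int_\Pi\min\{\kappa|z|^2,C\}\,d\nu(z).
\]
\end{lem}

\begin{proof}
For $z\in\Pi$, define
\[
W(z)=\sum_{k\ne i}m_k\int_{-1}^1\frac{dt}{|x_{ik}+\varphi z|}\in[0,\infty].
\]
By Lemma~\ref{lem:action}, $A(x)$ is finite and $W(0)\le C$. In particular, the left hand side of the claimed inequality is well defined in $[-\infty,\infty)$. It equals $W(0)-\int W\,d\nu$.

Let $x^z$ be the curve obtained from $x$ by replacing $x_i$ with $x_i+\varphi z$. In the inequality $2A(x)\le A(x^z)+A(x^{-z})$, the kinetic terms linear in $z$ cancel. Dividing by $2m_i$, we get
\[
W(0)\le\frac12\big(W(z)+W(-z)\big)+\kappa|z|^2 .
\]
As $W\ge0$, the same holds with $C$ in place of $\kappa|z|^2$. We take the better of the two bounds and integrate with respect to $\nu$.
\end{proof}

\section{Close encounters along a minimizer}
\label{sec:encounter}

For an unordered pair $p=\{i,j\}$, say with $i<j$, we write $x_p=x_{ij}$, $r_p=r_{ij}$, $v_p=v_i-v_j$, and
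\[
w_p=1+|v_p| .
\]
By Lemma~\ref{lem:action}, there is a constant $C_0$, depending only on the masses, such that
\begin{equation}\label{eq:L2}
\int_{-1}^1|\dot x_p-v_p|^2\,dt\le C_0 .
\end{equation}
We describe $r_p$ on the interval $J=[-\frac34,\frac34]$ in two steps.

\subsection{The time spent near a collision}

\begin{lem}\label{lem:time}
There is $C_1\ge1$, depending only on the masses, such that for every pair $p$ and every $\rho>0$,
\[
\big|\{t\in[-\tfrac78,\tfrac78]:\ r_p(t)\le\rho\}\big|\le C_1\rho^2 .
\]
\end{lem}

\begin{proof}
Let $p=\{i,j\}$. We apply Lemma~\ref{lem:comparison} with $\varphi(t)=\min\{1,8(1-|t|)\}$ and $d\nu=P_\rho(z)\,dz$. For $|t|<1$, the image of $\nu$ under $z\mapsto\varphi(t)z$ has density $P_{\varphi(t)\rho}$. Hence parts (3) and (4) of Lemma~\ref{lem:kernels} give
\[
\sum_{k\ne i}m_k\int_{-1}^1\Big(\frac1{r_{ik}}-\frac1{(r_{ik}^2+\varphi^2\rho^2)^{1/2}}\Big)\,dt\le C\rho .
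\]
All the integrands are nonnegative. When $|t|\le\frac78$ and $r_p(t)\le\rho$, the one with $k=j$ is at least $(1-2^{-1/2})/\rho$. This proves the lemma.
\end{proof}

Lemma~\ref{lem:time} forces the pair to cross each small dyadic scale quickly. Each crossing then uses a definite part of the integral in \eqref{eq:L2}, which leads to the next lemma.

\begin{lem}\label{lem:weak}
For every pair $p$ and every $t\in J$, we have $r_p(t)\ge c/w_p$.
\end{lem}

\begin{proof}
Set $\rho_k=2^{-k}/(4C_1w_p)$ for $k\ge0$, and suppose that $r_p(t)\le\rho_n$ for some $n\ge1$. Since $C_1\rho_0^2\le\frac1{16}$, Lemma~\ref{lem:time} shows that $r_p>\rho_0$ somewhere in $[t,t+\frac18]$. For $0\le k\le n$, let $s_k$ be the first time in this interval at which $r_p=\rho_k$. Then $s_n<\dots<s_0$.

Let $0\le k<n$. We have $r_p\le\rho_k$ on $[s_{k+1},s_k]$, so this interval has length at most $C_1\rho_k^2$. Denote by $e_k$ the integral of $|\dot x_p-v_p|^2$ over it. By the Cauchy--Schwarz inequality,
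\[
\frac{\rho_k}2\le\int_{s_{k+1}}^{s_k}|\dot x_p|
\le C_1\rho_k^2|v_p|+(C_1\rho_k^2e_k)^{1/2}
\le\frac{\rho_k}4+\rho_k(C_1e_k)^{1/2}.
\]
Thus $e_k\ge1/(16C_1)$, and \eqref{eq:L2} implies $n\le16C_0C_1$. Consequently $r_p(t)>\rho_n$ when $n$ is the least integer greater than $16C_0C_1$.
\end{proof}

By \eqref{eq:scaling}, Lemma~\ref{lem:weak} applies around each interior time of any minimizer. This reproves Marchal's theorem. It follows that, in the interior of its domain, a minimizer is a smooth solution of Newton's equations
\begin{equation}\label{eq:newton}
\ddot x_i=-\sum_{k\ne i}m_k\frac{x_{ik}}{r_{ik}^3}.
\end{equation}

\subsection{The shape of an encounter}

For each pair $p$, choose a time $t_p\in J$ at which $r_p|_J$ is minimal, and put $b_p=r_p(t_p)$.

\begin{prop}\label{prop:shape}
We have
\begin{equation}\label{eq:force}
\int_J\|\ddot x\|\,dt\le C,\qquad \sup_J\|\dot x-v\|\le C .
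\end{equation}
Moreover, for every pair $p$ and every $t\in J$,
\begin{equation}\label{eq:shape}
c\,\big(b_p+w_p|t-t_p|\big)\le r_p(t)\le C\,\big(b_p+w_p|t-t_p|\big).
\end{equation}
\end{prop}

\begin{proof}
Let $t\in J$ and $\delta=|t-t_p|$. By \eqref{eq:L2},
\[
|x_p(t)-x_p(t_p)-(t-t_p)v_p|\le(C_0\delta)^{1/2}.
\]
Since $b_p\le r_p(t)$ and $\delta\le2$, we obtain
\[
w_p\delta\le2r_p(t)+C\delta^{1/2}\le2r_p(t)+\frac12w_p\delta+\frac C{w_p}.
\]
The last term is at most $Cr_p(t)$ by Lemma~\ref{lem:weak}. Hence $w_p\delta\le Cr_p(t)$, which gives the lower bound in \eqref{eq:shape}.

This lower bound and Lemma~\ref{lem:weak} imply
\[
\int_J\frac{dt}{r_p^2}\le\frac C{w_pb_p}\le C .
\]
Together with \eqref{eq:newton}, this proves the first inequality in \eqref{eq:force}. By Lemma~\ref{lem:action}, $\|\dot x-v\|\le C$ at some point of $J$, so the second inequality follows from the first. In particular $|\dot x_p|\le Cw_p$ on $J$, which gives the upper bound in \eqref{eq:shape}.
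\end{proof}

\section{The interior estimate and geodesic lines}
\label{sec:lines}

So far we know that $w_pb_p\ge c$. For encounters in the middle of $J$, we now improve this to $w_pb_p^2\ge c$.

We first choose a cutoff function which is constant near all the times $t_p$. Let $M=N(N-1)/2$ and $\eta=1/(12(M+1))$, and divide $[\frac12,\frac34]$ into $M+1$ intervals of length $3\eta$. One of them, say $[s,s+3\eta]$, contains none of the numbers $|t_p|$ in its interior. Let $\varphi$ be equal to $1$ for $|t|\le s+\eta$, equal to $0$ for $|t|\ge s+2\eta$, and affine on the two remaining intervals. Its support $J'$ satisfies $[-\frac12,\frac12]\subset J'\subset J$, and $\frac12\int\dot\varphi^2\,dt=1/\eta$. Define
\[
S=\{p:\ |t_p|\le s\},\qquad Q_p=\frac1{w_pb_p^2}.
\]
If $p\notin S$, then $t_p$ is at distance at least $\eta$ from $J'$. Therefore \eqref{eq:shape} gives
\begin{equation}\label{eq:cubes}
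\int_{J'}\frac{dt}{r_p^3}\le CQ_p\quad\text{if }p\in S,
\qquad
\min_{J'}r_p\ge c\quad\text{if }p\notin S .
\end{equation}
The quantity
\[
G_p(\rho)=\int_{J'}\Big(\frac1{r_p(t)}-V_{\varphi(t)\rho}(x_p(t))\Big)\,dt
\]
measures the action saved by the pair $p$ when one of its bodies is spread over a disc. Since $V_\rho$ is even, it does not matter which of the two bodies is displaced.

\begin{lem}\label{lem:gain}
There is $K\ge1$, depending only on the masses, such that the following hold for all $\rho>0$.
\begin{enumerate}
\item If $p\notin S$, then $G_p(\rho)\ge-C\rho^2$.
\item If $p\in S$, then $G_p(\rho)\ge-C\rho^2Q_p$.
\item If $p\in S$ and $Kb_p\le\rho\le\eta$, then $G_p(\rho)\ge1/w_p$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:kernels}(2), the integrand defining $G_p(\rho)$ is at least $-16\rho^2r_p^{-3}$. So (1) and (2) follow from \eqref{eq:cubes}.

For (3), let $B=\{t:|t-t_p|\le\rho/w_p\}$. Since $\rho/w_p\le\eta$, we have $\varphi=1$ on $B$. The upper bound in \eqref{eq:shape} and Lemma~\ref{lem:kernels}(1) give
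\[
\int_B\Big(\frac1{r_p}-V_\rho(x_p)\Big)\,dt\ge\frac c{w_p}\log\Big(1+\frac\rho{b_p}\Big)-\frac4{w_p}.
\]
By the lower bound in \eqref{eq:shape}, the contribution of $J'\setminus B$ is at least
\[
-C\rho^2\int_{|t-t_p|>\rho/w_p}\frac{dt}{w_p^3|t-t_p|^3}\ge-\frac C{w_p}.
\]
Thus $G_p(\rho)\ge(c\log(1+K)-C)/w_p$, and (3) holds when $K$ is large enough.
\end{proof}

\begin{prop}\label{prop:sharp}
For every $p\in S$, we have $Q_p\le C$.
\end{prop}

\begin{proof}
We claim that for all $p\in S$,
\begin{equation}\label{eq:induction}
Q_p\le C\Big(1+\sum_{q\in S,\ b_q>b_p}Q_q\Big).
\end{equation}
If $Kb_p>\eta$, this holds because $Q_p\le K^2/\eta^2$. Otherwise write $p=\{i,j\}$ and set $\rho=Kb_p$. Applying Lemma~\ref{lem:comparison} to the uniform probability measure on $D_\rho$, we get
\[
m_jG_p(\rho)+\sum_{k\ne i,j}m_kG_{\{i,k\}}(\rho)\le\frac{\rho^2}\eta .
\]
By Lemma~\ref{lem:gain}(3), the first term is at least $m_j/w_p$. For the same reason, the pairs $q=\{i,k\}\in S$ with $b_q\le b_p$ contribute nonnegative terms to the sum. The remaining pairs are estimated by parts (1) and (2) of that lemma. We obtain
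\[
\frac1{w_p}\le CK^2b_p^2\Big(1+\sum_{q\in S,\ b_q>b_p}Q_q\Big),
\]
and dividing by $b_p^2$ gives \eqref{eq:induction}.

Now list the elements of $S$ in nonincreasing order of $b_p$. Then \eqref{eq:induction} bounds each $Q_p$ in terms of the preceding ones. Since $S$ has at most $M$ elements, the proposition follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Both inequalities are invariant under \eqref{eq:scaling}, so we may assume $\tau=1$. Then \eqref{eq:integral} follows from \eqref{eq:cubes} and Proposition~\ref{prop:sharp}.

Next, $w_pr_p(0)^2\ge c$ for every pair $p$. For $p\in S$ this follows from Proposition~\ref{prop:sharp}, as $r_p(0)\ge b_p$. For $p\notin S$ it follows from \eqref{eq:cubes}. Since $w_p\le C(|\dot x_p(0)|+1)$ by \eqref{eq:force}, we get \eqref{eq:pointwise}.
\end{proof}

\begin{rem}\label{rem:sharp}
To see that \eqref{eq:pointwise} is sharp, take $N=2$, $\tau=1$ and $\mu=m_1+m_2$. By the direct method, there is a minimizer for which $y=x_{12}$ satisfies $y(-1)=-y(1)$ and $|y(\pm1)|=\ell$. It has no collision, so $y$ is an arc of a nondegenerate Kepler conic. We have $\frac12\int|\dot y|^2dt\ge\ell^2$, while $\int|y|^{-1}dt\le C$ by Lemma~\ref{lem:action}. Hence for large $\ell$ the conic is a hyperbola.

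The endpoints are opposite to each other, so they are the ends of the latus rectum. The angular momentum is therefore $(\mu\ell)^{1/2}$, and $y(0)$ is the pericenter. The speed is maximal there, so $|\dot y(0)|\ge\ell$, and
\[
|y(0)|^2\,|\dot y(0)|=\frac{\mu\ell}{|\dot y(0)|}\le\mu .
\]
Thus the left hand side of \eqref{eq:pointwise} stays below $2\mu$ while the relative velocity tends to infinity.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:rays}]
For $t>0$, rescale the restriction of $x$ to $[0,2t]$ by \eqref{eq:scaling}. The first inequality in \eqref{eq:force} gives
\[
\int_t^{3t/2}\|\ddot x\|\le Ct^{-1/3}.
\]
We apply this at the times $(3/2)^kt$, $k\ge0$, and sum. The result is $\int_t^\infty\|\ddot x\|\le Ct^{-1/3}$. Hence $\dot x$ has a limit $a$ at infinity, and $\|\dot x(t)-a\|\le Ct^{-1/3}$. The bound on $r_{ij}(t)$ now follows from \eqref{eq:pointwise}, applied to the interval $[0,2t]$.
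\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $x:\R\to E^N$ is a minimizer. By \eqref{eq:integral}, for every $\tau\ge2$ we have
\[
0<\int_{-1}^1\frac{dt}{r_{12}^3}\le\frac C\tau ,
\]
which is impossible for large $\tau$.

For the quantitative statement, choose $i,j$ with $r_{ij}(0)=r$. Since $\|\dot x(0)\|^2=2(h+U(x(0)))\le2h_++C/r$, inequality \eqref{eq:pointwise} gives
\[
\tau\le Cr^2\big(h_+^{1/2}+r^{-1/2}+\tau^{-1/3}\big).
\]
If $\tau\le r^{3/2}$ there is nothing to prove. Otherwise $\tau^{-1/3}\le r^{-1/2}$, and the last inequality is the required bound.
\end{proof}

\end{document}
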